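\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathdots}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gama}{\mathsf{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tr}{{}^t\!}
\renewcommand{\vec}{\mathbf}

\begin{document}

\title{\scshape Balanced Voronoi formulas of higher rank for $\GL(N)$}
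\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The balanced Voronoi formulas of Miller and Zhou for $\GL(N)$ have hyper-Kloosterman sums on both sides. We extend them to the Kloosterman sums of all the Weyl elements in the Kuznetsov formula. For $m+l=N$ and $1\le k\le\min(m,l)$ we prove a formula of rank $k$, with Kloosterman sums of $\GL(m)$ on one side and of $\GL(l)$ on the other. The theorem of Miller and Zhou is the case $k=1$. A more general version holds for all $k,m<N$, over any number field and at any level. For $k\ge2$ we show that the identity fails if it is taken one Weyl element at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Voronoi formula converts a twisted sum of Fourier coefficients of an automorphic form into a dual sum for the contragredient form. On $\GL(N)$ the basic formula is that of Miller and Schmid \cite{MS1,MS2}, in which an additive character is dual to a hyper-Kloosterman sum of dimension $N-2$. Other approaches appear in \cite{GL,KZ,JL}. Ichino and Templier \cite{IT} extended the formula to number fields and ramified forms, and Corbett \cite{Cor} allowed the level and the modulus to share prime factors.

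Li and Miller found a formula on $\GL(4)$ with an ordinary Kloosterman sum on each side (see \cite{BLM}). After partial results of Zhou \cite{Zhou}, Miller and Zhou \cite{MZ} proved that hyper-Kloosterman sums of dimensions $M$ and $L$ are dual to each other whenever $L+M+2=N$. Wong \cite{Wong} gave a version of these ``balanced'' formulas over number fields.

The application of the $\GL(4)$ formula in \cite{BLM} depends on its Kloosterman sums being those of the Kuznetsov formula for $\GL(2)$. As Wong points out in \cite[\S1.1]{Wong}, this agreement is lost in higher rank. The Kuznetsov formula for $\GL(m)$ contains Kloosterman sums for $2^{m-1}-1$ nontrivial Weyl elements, and the sums of \cite{MZ} belong to just one of them, namely $\left(\begin{smallmatrix}&1\\1_{m-1}&\end{smallmatrix}\right)$. Here we treat all of them. We group the Weyl elements by the size $m-k$ of their lower left block and prove one summation formula for each group. Its integral transform is given by the Gamma factors of $\GL(N)\times\GL(k)$.

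The proof computes one Fourier coefficient of the cusp form in two ways. For $k=1$ this is the method of \cite{MS2} and \cite{IT}. The main tool is the exchange of roots, which goes back to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} and was formalized in \cite[Lemma 7.1]{GRS}. We apply it along a moving grading, as in \cite{GGS}. For the general idea of expressing functional equations as transforms of Kuznetsov orbital integrals, see Sakellaridis \cite{Sak}.

We first recall the Kloosterman sums of $\GL(n,\Z)$ (see \cite{Fr,St}). Write $e(x)=\exp(2\pi ix)$. Let $U_n\subset\GL(n)$ be the upper triangular unipotent group and $w_n$ the antidiagonal permutation matrix. For a monomial matrix $\xi\in\GL(n)$ whose nonzero entry in row $i$ is $\xi_i$, put
\[
U^\xi=U_n\cap\xi^{-1}\,\tr U_n\,\xi,\qquad \delta_n(\xi)=\prod_{i<j}|\xi_i/\xi_j|.
\]
For rational $\xi$ and $\vec r,\vec r'\in\Z^{n-1}$, the Kloosterman sum is the finite sum
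\begin{equation}\label{eq:S}
S(\vec r,\vec r';\xi)=\sum_{\substack{u\in U_n(\Z)\backslash U_n(\Q),\ u'\in U^\xi(\Q)/U^\xi(\Z)\\ u\xi u'\in\GL(n,\Z)}}
e\Big(\sum_{i<n}\big(r_iu_{i,i+1}+r_i'u'_{i,i+1}\big)\Big).
\end{equation}
It is empty unless $|\det\xi|=1$, and in that case $\delta_n(\xi)^{-1/2}$ is the product of its moduli $|\xi_n|$, $|\xi_{n-1}\xi_n|,\dots,|\xi_2\cdots\xi_n|$. Let $\cR_k\subset\GL(k)$ be the set of all matrices
\[
\gamma=\begin{pmatrix}&&t_11_{k_1}\\&\iddots&\\ t_p1_{k_p}&&\end{pmatrix},\qquad p\ge1,\quad k_1+\dots+k_p=k,\quad t_i\ne0 .
\]
Now let $M\ge0$ and $m=M+k$. Given $a\in\Z$, $c\in\N$, $\gamma\in\cR_k(\Q)$ and tuples of positive integers $\vec b\in\N^{k-1}$, $\vec Q\in\N^M$, $\vec D\in\N^m$, set
\begin{gather*}
\beta=\diag\Big(1,\frac1{b_1},\dots,\frac1{b_1\cdots b_{k-1}}\Big),\qquad
\mu=c\cdot\diag(Q_1\cdots Q_M,\dots,Q_1Q_2,Q_1),\\
\Delta=\diag(D_1\cdots D_m,\dots,D_1D_2,D_1),\qquad
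\xi=\Delta^{-1}\begin{pmatrix}0&\gamma\beta\\ \mu&0\end{pmatrix},
\end{gather*}
and define
\begin{multline}\label{eq:Kl}
\Kl_{M,k}(a,\gamma,c;\vec b,\vec Q,\vec D)\\=\delta_m(\xi)^{1/2}\cdot
\begin{cases}
S\big((D_m,\dots,D_2),(Q_M,\dots,Q_2,aQ_1,b_1,\dots,b_{k-1});\xi\big),&M\ge1,\\[2pt]
e(a\gamma_{k,1}/c)\,S\big((D_m,\dots,D_2),\vec b;\xi\big),&M=0.
\end{cases}
\end{multline}
This is a Kloosterman sum of $\GL(m,\Z)$ divided by the product of its moduli, as in the Kuznetsov formula. For fixed $\gamma$ it vanishes for all but finitely many $\vec D$.

Let $F$ be a cusp form on $\GL(N,\Z)\backslash\GL(N,\R)$ generating an irreducible representation $\pi$ of $\GL(N,\R)$. After a twist by a power of $|\det|$, we assume that the center acts trivially. We index the abelian Fourier coefficients $A(*,\dots,*)$ as in \cite{MZ}, so that the $L$-function of a normalized Hecke eigenform is $\sum A(1,\dots,1,n)n^{-s}$.

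Put $\psi(u)=e(\sum_i u_{i,i+1})$ for $u\in U_k(\R)$. A \emph{test function} is a smooth function $\phi$ on $\GL(k,\R)$ which satisfies $\phi(ug)=\psi(u)\phi(g)$ and has compact support modulo $U_k(\R)$. Its Voronoi transform $\Phi$, constructed in Section~\ref{sec:background}, is characterized by
\begin{multline}\label{eq:transform}
\int_{U_k\backslash\GL(k)}\Phi(g)\,W_\sigma(w_k\tr g^{-1}w_k)\,|\det g|^{1-s}\,dg\\
=\gama(s,\pi\times\sigma)\int_{U_k\backslash\GL(k)}\phi(g)\,W_\sigma(g)\,|\det g|^{s}\,dg .
\end{multline}
Here $W_\sigma$ runs over the $\ov\psi$-Whittaker functions of the irreducible generic representations $\sigma$ of $\GL(k,\R)$. The multiplier $\gama(s,\pi\times\sigma)$ is $\sigma(-1)^{N-1}$ times the Rankin--Selberg Gamma factor with respect to $\psi$. The weights in our formula are the orbital integrals
\begin{equation}\label{eq:weights}
\omega(\gamma)=\delta_k(\gamma)^{-1/2}\int_{U^\gamma}\phi(\gamma u)\ov\psi(u)\,du,\qquad
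\Omega(\gamma)=\delta_k(\gamma)^{-1/2}\int_{U^\gamma}\Phi(\gamma u)\psi(u)\,du .
\end{equation}

\begin{theorem}\label{thm:main}
Let $F$ be as above, and write $N=L+M+2k$ with $k\ge1$ and $L,M\ge0$. Put $m=M+k$ and $l=L+k$. Let $c\in\N$, $\vec Q\in\N^M$, $\vec q\in\N^L$ and $\vec b\in\N^{k-1}$, and put $B=b_1\cdots b_{k-1}$ and $\vec b^*=(b_{k-1},\dots,b_1)$. Let $a,a'$ be integers with $aa'B\equiv1\pmod c$. Then for every test function $\phi$,
\begin{multline}\label{eq:main}
\sum_{\gamma\in\cR_k(\Q)}\omega(\gamma)\sum_{\vec D\in\N^m}
A(q_L,\dots,q_1,\underbrace{1,\dots,1}_{k-1},D_1,\dots,D_m)\,\Kl_{M,k}(a,\gamma,c;\vec b,\vec Q,\vec D)\\
=\frac{1}{c^k\,b_1^{k-1}b_2^{k-2}\cdots b_{k-1}}\sum_{\gamma\in\cR_k(\Q)}\Omega\Big(\frac{\gamma}{c^2B}\Big)\qquad\qquad\qquad\qquad\\
\times\sum_{\vec d\in\N^l}
A(d_l,\dots,d_1,\underbrace{1,\dots,1}_{k-1},Q_1,\dots,Q_M)\,\ov{\Kl_{L,k}(-a',\gamma,c;\vec b^*,\vec q,\vec d)} .
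\end{multline}
The inner sums are finite and the sums over $\gamma$ converge absolutely.
\end{theorem}

Each side of \eqref{eq:main} involves $2^{k-1}$ Weyl elements, and one might hope that their contributions agree separately. They do not, even in the simplest case.

\begin{proposition}\label{prop:sharp}
Suppose that $k\ge2$, that $A(1,\dots,1)\ne0$, and that $c$ and all the $b_i$, $Q_i$, $q_i$ equal $1$. If both sums in \eqref{eq:main} are restricted to scalar matrices $\gamma$, then the identity is false for some test function.
\end{proposition}

\begin{remark}\label{rem:rankone}
For $k=1$ we have $\cR_1(\Q)=\Q^\times$, $\omega=\phi$ and $\Omega=\Phi$, and Theorem~\ref{thm:main} becomes \cite[Theorem 1.1]{MZ}. We check this in Section~\ref{sec:proof}. The relation between the lengths of the two sums does not depend on $k$. Indeed, replacing $\omega(\gamma)$ by $\omega(\gamma/T)$ replaces $\Omega(\gamma)$ by $T^k\Omega(T\gamma)$. If all $b_i,Q_i,q_i$ equal $1$, then $\det\Delta$ is on the scale $c^MT^k$ on the left and $c^{L+2k}T^{-k}$ on the right. The product of these is $c^N$.
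\end{remark}

\begin{remark}
Every Kloosterman sum in the Kuznetsov formula for $\GL(m,\Z)$, with positive frequencies and a nontrivial Weyl element, occurs in \eqref{eq:Kl}. Such a sum has $\xi=\Delta^{-1}\gamma_0\mu_0$, where $\gamma_0\in\cR_m(\Q)$ and the consecutive ratios of the diagonal matrices $\Delta$ and $\mu_0$ are $\vec r$ and $\vec r'$. Let $M$ be the size of the lower left block of $\gamma_0$. Then write the nonzero entry in the last row of $\Delta\xi$ as $\pm cQ_1$, and $r'_M$ as $\pm aQ_1$, with $(a,c)=1$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} has four restrictions: the base field is $\Q$, the level is one, $k\le\min(m,l)$, and $(B,c)=1$. It is a special case of Theorem~\ref{thm:general}, which has none of them and also allows up to $k$ independent moduli in place of $c$. In particular, by Lemma~\ref{lem:classical}, that theorem dualizes the sums \eqref{eq:Kl} for every $m<N$ and all frequencies. In this generality the dual exponential sums need not have the shape \eqref{eq:Kl}. At ramified places the dual weight is described by the local functional equation, as in \cite{IT,Cor}, and we do not evaluate it further.
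\end{remark}

\section{Voronoi transforms and Whittaker functions}\label{sec:background}

Let $\K$ be a number field with adele ring $\A$, and let $\psi$ be a nontrivial character of $\K\backslash\A$. We extend $\psi$ to $U_n$ by summing the superdiagonal entries, and use self-dual measures on the coordinates of unipotent groups. Let $\Pi=\otimes\Pi_v$ be a unitary cuspidal automorphic representation of $\GL(N,\A)$. Fix $1\le k\le N-1$. Smaller general linear groups are embedded in the upper left corner of $\GL(N)$, and $E_{i,j}$ denotes a matrix unit.

Most of our arguments apply both locally and globally. Thus $\cW$ denotes the $\psi$-Whittaker model of the smooth vectors of either $\Pi_v$ or $\Pi$, with the action $(hW)(g)=W(gh)$. Groups are taken over $\K_v$ or $\A$ accordingly, and $\gamma$ lies in $\cR_k(\K_v)$ or $\cR_k(\K)$. Continuity of a functional refers to the archimedean component. If $\Pi_v$ and $\psi_v$ are unramified, $W_v^\circ$ is the spherical vector with $W^\circ_v(1)=1$. Put
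\[
w=\diag(w_k,w_{N-k}),\qquad \iota(g)=w\,\tr g^{-1}w,\qquad \wt W(g)=W(w_N\tr g^{-1}w).
\]
The map $W\mapsto\wt W$ is an involutive bijection onto the $\ov\psi$-Whittaker model of the contragredient. It preserves normalized spherical vectors, and $\wt{hW}=\iota(h)\wt W$. \emph{Every construction applied to $\wt W$ is made with $\ov\psi$ in place of $\psi$.}

We recall the standard estimate for local Whittaker functions. Let $g=ut\kappa$ be an Iwasawa decomposition, and put $\|t\|=\max_i|t_i|^{\pm1}$ and $\rho(t)=\max(1,\max_i|t_i/t_{i+1}|)$. At an archimedean place there is an exponent $p_0$ such that, for every $p$,
\begin{equation}\label{eq:gauge}
|W(g)|\le \|W\|_p\,\|t\|^{p_0}\rho(t)^{-p}
\end{equation}
with a continuous seminorm $\|\cdot\|_p$ \cite[\S3]{J09}. At a finite place $W(g)$ vanishes when $\rho(t)$ is large, and $W_v^\circ(g)$ vanishes when $\rho(t)>1$.

For $1\le m\le N-1$ let $X_m$ be the abelian group of matrices $1+\sum x_{i,j}E_{i,j}$, where the sum is over the positions with
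\[
j\le k<i<N,\qquad i<j+m .
\]
Thus $X_1$ is trivial, $X_{N-1}$ fills an $(N-k-1)\times k$ rectangle, and the groups in between are staircases. Define
\begin{equation}\label{eq:Lambda}
\Lambda_m(\gamma,W)=\delta_N(\gamma)^{-1/2}\int_{U^\gamma}\int_{X_m}W(\gamma ux)\,\ov\psi(u)\,dx\,du ,
\end{equation}
where $U^\gamma\subset U_k$. Globally $\delta_N(\gamma)=1$ by the product formula.

\begin{lemma}\label{lem:conv}
The integral \eqref{eq:Lambda} converges absolutely and is continuous in $W$. At finite places its integrand has compact support.
\end{lemma}

\begin{proof}
The map $(u,x)\mapsto\gamma ux\gamma^{-1}$ has image a coordinate subspace of $\tr U_{N-1}$. So, locally, it is enough to show that Whittaker functions decay rapidly on $\tr U_{N-1}$. Let $g\in\tr U_{N-1}$ have Iwasawa component $t$. Then $|t_N|=|\det t|=1$, which gives $|t_i|\le\rho(t)^N$ and $\|t\|\le\rho(t)^{N^2}$. For $j<i$, the entry $g_{i,j}$ is the minor of $g$ with rows $i,\dots,N$ and columns $j,i+1,\dots,N$. Hence $|g_{i,j}|\le|t_i\cdots t_N|\le\rho(t)^{N^2}$. Now \eqref{eq:gauge} and its nonarchimedean analogue give the local assertions. They also show that $W_v^\circ$ restricts to the characteristic function of the integral points of $\tr U_{N-1}$. So almost all local factors of the global integral equal $1$.
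\end{proof}

To a local Whittaker function $W$ we attach two functions on $\GL(k,\K_v)$,
\begin{equation}\label{eq:phiPhi}
\phi(g)=|\det g|^{-\frac{N-k}2}\,W(g),\qquad
\Phi(g)=|\det g|^{-\frac{N-k}2}\int_{X_{N-1}}\wt W(gx)\,dx .
\end{equation}
Every test function is of this form. Indeed, the restrictions of the $W$ to $\GL(N-1)$ include all smooth $\psi$-equivariant functions with compact support modulo $U_{N-1}$ \cite{GK,J10,Kem}, and $U_k\backslash\GL(k)$ is closed in $U_{N-1}\backslash\GL(N-1)$.

\begin{theorem}[Local functional equation \cite{JPSS,J09}]
The functions \eqref{eq:phiPhi} satisfy \eqref{eq:transform} with $\pi=\Pi_v$, for every irreducible generic representation $\sigma$ of $\GL(k,\K_v)$. The left integral converges for $\Re s\ll0$, the right one converges for $\Re s\gg0$, and the identity holds between their meromorphic continuations.
\end{theorem}

Our statement differs from the usual one by the substitution $g\mapsto gw_k$. By the Whittaker--Plancherel theorem (see \cite{BP}), applied to $\Phi|\det|^{1-s}$ with $\Re s\ll0$, equation \eqref{eq:transform} determines $\Phi$ from $\phi$. This defines the Voronoi transform. Since $\delta_N(\gamma)=\delta_k(\gamma)|\det\gamma|^{N-k}$, the weights \eqref{eq:weights} are
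\begin{equation}\label{eq:weights2}
\omega(\gamma)=\Lambda_1(\gamma,W),\qquad \Omega(\gamma)=\Lambda_{N-1}(\gamma,\wt W).
\end{equation}
We call any two functions of this form a \emph{Voronoi pair} for $\Pi_v$.

The global input is the following form of the Fourier expansion of Piatetski-Shapiro and Shalika (see \cite[Lectures 4 and 5]{Cog}).

\begin{theorem}\label{thm:fourier}
Let $\varphi\in\Pi$ have Whittaker function $W$, and let $U'$ be the unipotent radical of the standard parabolic subgroup of type $(k+1,1,\dots,1)$. Then
\[
\int_{U'(\K)\backslash U'(\A)}\varphi(ug)\ov\psi(u)\,du=\sum_{h\in U_k(\K)\backslash\GL(k,\K)}W(hg),
\]
and the sum converges absolutely and locally uniformly.
\end{theorem}

Integrate this identity over $g\in U_k(\K)\backslash U_k(\A)$ against $\ov\psi$, and unfold using the Bruhat decomposition. A monomial matrix $\gamma$ contributes only if $\psi(\gamma u\gamma^{-1})=\psi(u)$ on $U_k\cap\gamma^{-1}U_k\gamma$, and this holds exactly when $\gamma\in\cR_k(\K)$ \cite{Fr,St}. We obtain the absolutely convergent expansion
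\begin{equation}\label{eq:unfold}
\int_{U_k(\K)\backslash U_k(\A)}\int_{U'(\K)\backslash U'(\A)}\varphi(u'u)\ov\psi(u'u)\,du'\,du=\sum_{\gamma\in\cR_k(\K)}\Lambda_1(\gamma,W).
\end{equation}

\section{Proof}\label{sec:proof}

We start with the general form of Theorem~\ref{thm:main}. Let $\Sigma$ be a finite set of places containing the archimedean ones and those at which $\Pi$ or $\psi$ is ramified. Let $\A^\Sigma$ denote the adeles away from $\Sigma$, and put $W^\circ=\prod_{v\notin\Sigma}W_v^\circ$. For $1\le m\le N-1$ let
\[
I_m=\{j:\ 1\le j\le k<j+m\le N\}.
\]
Given a diagonal $\tau\in\GL(N,\A^\Sigma)$ and $\vec z=(z_j)_{j\in I_m}$ with $z_j\in\A^\Sigma$, put $z_j=0$ for $j\notin I_m$ and define
\begin{equation}\label{eq:K}
\cK_m(\gamma;\vec z,\tau)=\delta_N(\gamma)^{-1/2}\int_{U^\gamma}\int_{X_m}W^\circ(\gamma ux\tau)\,
\psi\Big(\sum_{j\in I_m}(z_j-z_{j-1})(\gamma ux)_{j+m-1,j}\Big)\ov\psi(u)\,dx\,du .
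\end{equation}
Here the integrals and absolute values are over $\A^\Sigma$. By Lemma~\ref{lem:conv} and the Iwasawa decomposition, $\cK_m$ is a finite sum of Hecke eigenvalues of $\Pi$ multiplied by finite exponential sums. We write $\wt\cK_m$ for the same expression formed with $\wt W^\circ$ and $\ov\psi$.

Let $i\mapsto i^*$ be the permutation given by $w$, so that $i^*=k+1-i$ for $i\le k$ and $i^*=N+k+1-i$ for $i>k$. If $m+l=N$, then $I_m^*=I_l$, and $(j+m)^*=j^*+l$ for $j\in I_m$.

\begin{theorem}\label{thm:general}
Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL(N,\A)$. Let $1\le k,m\le N-1$ and $l=N-m$, and let $\tau\in\GL(N,\A^\Sigma)$ be diagonal. For $j\in I_m$ let $a_j,\bar a_j,c_j\in\A^\Sigma$ be integral, with $c_j$ an idele and $a_j\bar a_j\equiv1\pmod{c_j}$. Define a diagonal matrix $\tau'$ by
\[
\tau'_{j^*}=\frac{c_j}{\tau_j},\quad \tau'_{j^*+l}=\frac1{c_j\tau_{j+m}}\quad(j\in I_m),\qquad \tau'_{i^*}=\frac1{\tau_i}\quad\text{for all other }i,
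\]
and put
\[
z_j=\frac{a_j}{c_j}\cdot\frac{\tau_j}{\tau_{j+m}},\qquad z'_{j^*}=-\frac{\bar a_j}{c_j}\cdot\frac{\tau'_{j^*}}{\tau'_{j^*+l}}\qquad(j\in I_m).
\]
For each $v\in\Sigma$ let $(\omega_v,\Omega_v)$ be a Voronoi pair for $\Pi_v$. Then
\begin{equation}\label{eq:general}
\sum_{\gamma\in\cR_k(\K)}\cK_m(\gamma;\vec z,\tau)\prod_{v\in\Sigma}\omega_v(\gamma)
=\sum_{\gamma\in\cR_k(\K)}\wt\cK_l(\gamma;\vec z',\tau')\prod_{v\in\Sigma}\Omega_v(\gamma),
\end{equation}
and both sums converge absolutely.
\end{theorem}

Every element of $\A^\Sigma$ is a fraction $a_j/c_j$ of the kind allowed, so there is no restriction on $(\vec z,\tau)$.

The proof uses a family of unipotent groups. Give the index $i$ the \emph{height}
\[
h_m(i)=\begin{cases}i+m,&i\le k,\\ i,&i>k,\end{cases}
\]
and give the position $(i,j)$ the \emph{degree} $h_m(j)-h_m(i)$. Degrees add under matrix multiplication. Let $V_m$ consist of the matrices $1+\sum v_{i,j}E_{i,j}$, where the sum is over the positions of positive degree with $i\ne N$ and $j\ne k+1$. These positions span a nilpotent algebra, so $V_m$ is a group. It contains $U_k$, and its part below the diagonal is $X_m$. Also $V_1=U'U_k$. The positions $(i,i+1)$ with $i\neq k$ have degree $1$, so
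\[
\chi(v)=\psi\Big(\sum_{i\ne k}v_{i,i+1}\Big)
\]
is a character of $V_m$. The involution $\iota$ carries the position $(i,j)$ to $(j^*,i^*)$. For $m+l=N$ we have $h_l(i^*)=N+k+1-h_m(i)$ and $N^*=k+1$. Therefore
\begin{equation}\label{eq:iota}
\iota(V_m)=V_l,\qquad \chi\circ\iota=\ov\chi .
\end{equation}

Call a continuous functional $\lambda$ on $\cW$ \emph{$V_m$-equivariant} if $\lambda(vW)=\chi(v)\lambda(W)$ for all $v\in V_m$. A global example is
\[
P_m(W)=\int_{V_m(\K)\backslash V_m(\A)}\varphi(v)\ov\chi(v)\,dv,
\]
where $\varphi\in\Pi$ is the cusp form with Whittaker function $W$. The functional $\Lambda_m(\gamma,\cdot)$ is another example. To see this, let $V_{m,\gamma}=V_m\cap\gamma^{-1}U_N\gamma$. On this group $\psi(\gamma v\gamma^{-1})=\chi(v)$, because $\gamma\in\cR_k$ and column $k+1$ of $v$ is trivial. The remaining positions of $V_m$ are those of $U^\gamma$ and $X_m$, so multiplication $V_{m,\gamma}\times U^\gamma\times X_m\to V_m$ is a measure preserving bijection. Hence
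\[
\Lambda_m(\gamma,W)=\delta_N(\gamma)^{-1/2}\int_{V_{m,\gamma}\backslash V_m}W(\gamma v)\ov\chi(v)\,dv,
\]
which is equivariant. By \eqref{eq:iota}, the functional $W\mapsto\Lambda_l(\gamma,\wt W)$ is $V_m$-equivariant as well.

Theorem~\ref{thm:general} rests on two lemmas. The first is the exchange of roots between $V_m$ and $V_{m+1}$. We need a single new vector which works for both sides of the formula and for all $\gamma$.

\begin{lemma}\label{lem:exchange}
Let $1\le m\le N-2$ and $l=N-m$. For every $W\in\cW$ there is $W'\in\cW$ such that
\[
\Lambda_{m+1}(\gamma,W)=\Lambda_m(\gamma,W'),\qquad \Lambda_{l-1}(\gamma,\wt W)=\Lambda_l(\gamma,\wt{W'})
\]
for all $\gamma$, and such that $P_{m+1}(W)=P_m(W')$ in the global case.
\end{lemma}

\begin{proof}
Let $J=\{j:1\le j\le k<j+m<N\}$. Let $X$ and $Y$ be the abelian groups of matrices
\[
x=1+\sum_{j\in J}x_jE_{j+m,j},\qquad y=1+\sum_{j\in J}y_jE_{j,j+m+1},
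\]
and let $H=V_m\cap V_{m+1}$. Then $V_m=HY$ and $V_{m+1}=HX$. For the heights $h_{m+1/2}$, the positions of $X$ and $Y$ have degree $\frac12$, those of $H$ have degree at least $1$, and $\chi$ only involves positions of degree $1$. So $X$ and $Y$ normalize $H$ and preserve $\chi|_H$. The commutator $xyx^{-1}y^{-1}$ lies in $H$, and its part of degree $1$ is $(x-1)(y-1)-(y-1)(x-1)$. Thus
\[
\chi(xyx^{-1}y^{-1})=\psi(\langle x,y\rangle),\qquad \langle x,y\rangle=\sum_{j\in J}(x_j-x_{j+1})y_j,
\]
where $x_j=0$ for $j\notin J$. This pairing has determinant $1$.

By the theorem of Dixmier and Malliavin \cite{DM} (or by smoothness, at finite places), $W$ is a finite sum of vectors $\int_Yf(y)\,yW_0\,dy$ with $f\in C_c^\infty(Y)$ and $W_0\in\cW$. We may assume that there is one term. Put
\[
\hat f(x)=\int_Yf(y)\psi(\langle x,y\rangle)\,dy,\qquad W'=\int_X\hat f(x)\,xW_0\,dx .
\]
The last integral converges in $\cW$, because $\hat f$ is a Schwartz--Bruhat function and the representation has moderate growth. Let $\lambda$ be $V_m$-equivariant and let $\lambda'$ be $V_{m+1}$-equivariant. The commutator relation and Fourier inversion give
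\[
\lambda(xW)=\hat f(x)\,\lambda(xW_0),\qquad
\lambda'(yW')=\lambda'(yW_0)\int_X\hat f(x)\psi(-\langle x,y\rangle)\,dx=f(y)\,\lambda'(yW_0).
\]
Consequently
\begin{equation}\label{eq:exchange}
\int_X\lambda(xW)\,dx=\lambda(W'),\qquad \int_Y\lambda'(yW')\,dy=\lambda'(W).
\end{equation}
We have $X_{m+1}=X_mX$ and $X_l=X_{l-1}\iota(Y)$. So the first two assertions follow by taking $\lambda(W)=\Lambda_m(\gamma,W)$ and $\lambda'(W)=\Lambda_{l-1}(\gamma,\wt W)$.

In the global case let $\varphi_H(g)=\int_{H(\K)\backslash H(\A)}\varphi(hg)\ov\chi(h)\,dh$. For $x\in X(\K)$ and $y\in Y(\A)$ we have $\varphi_H(yxg)=\psi(-\langle x,y\rangle)\varphi_H(yg)$. The Fourier expansion of $y\mapsto\varphi_H(yg)$, evaluated at $y=1$, therefore reads
\[
\varphi_H(g)=\sum_{x\in X(\K)}P_m(xgW).
\]
Integrating over $g\in X(\K)\backslash X(\A)$ gives $P_{m+1}(W)=\int_{X(\A)}P_m(xW)\,dx$. This equals $P_m(W')$ by \eqref{eq:exchange}.
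\end{proof}

The second lemma produces the additive twist in \eqref{eq:K}. Put $n_m(\vec z)=1+\sum_{j\in I_m}z_jE_{j,j+m}$.

\begin{lemma}\label{lem:twist}
Over $\A^\Sigma$ we have $\Lambda_m(\gamma,n_m(\vec z)\tau W^\circ)=\cK_m(\gamma;\vec z,\tau)$.
\end{lemma}

\begin{proof}
Write $n_m(\vec z)=1+Z$ and $x=1+\eta\in X_m$. The matrix $Z$ has degree $0$, and $\eta$ has only positive degrees. So $Z\eta$ and $\eta Z$ are strictly upper triangular. They lie in the diagonal blocks of sizes $k$ and $N-k$, respectively. Block multiplication gives
\[
x\,n_m(\vec z)=(1+Z+\eta Z)(1+Z\eta)^{-1}x',\qquad x'=1+(1+\eta Z)^{-1}\eta .
\]
The matrix $x'$ lies in $X_m$. Each of its entries is the corresponding entry of $x$ plus a polynomial in entries of lower degree. Hence $x\mapsto x'$ is a measure preserving bijection of $X_m$, and it fixes the entries in the positions $(j+m-1,j)$, which have degree $1$.

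Let $g=\gamma u$ and $W=\tau W^\circ$. The matrix $g(1+Z+\eta Z)g^{-1}=1+gZ+\eta Z$ belongs to $U_N$, and its superdiagonal entries add up to $\sum_{j\in I_m}z_j(gx)_{j+m-1,j}$. Therefore
\[
W(gx\,n_m(\vec z))=\psi\Big(\sum_{j\in I_m}z_j(gx)_{j+m-1,j}\Big)\,W\big(g(1+Z\eta)^{-1}x'\big).
\]
The phase depends on $g$ only through $(gZ)_{k,k+1}$. This entry is unchanged when $g$ is multiplied on the left by $U_k$. It is also unchanged when $g$ is multiplied on the right by $1+Z\eta$, since column $k+1$ of $\eta Z$ is zero. Regard the $u$-integral as one over $(U_k\cap\gamma^{-1}U_k\gamma)\backslash U_k$, and replace $u$ by $u(1+Z\eta)$. This removes $(1+Z\eta)^{-1}$ and introduces the factor
\[
\ov\psi(1+Z\eta)=\psi\Big(-\sum_{j\in I_m}z_{j-1}\,\eta_{j+m-1,j}\Big).
\]
Taking $x'$ as the variable of integration now gives \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
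For a global $W$, equation \eqref{eq:unfold} says that $P_1(W)=\sum_\gamma\Lambda_1(\gamma,W)$. By Lemma~\ref{lem:exchange} and induction, $P_m(W)=\sum_\gamma\Lambda_m(\gamma,W)$ for every $m$, with absolute convergence. The same holds for the contragredient. The cusp form $\varphi\circ\iota$ has $\ov\psi$-Whittaker function $\wt W$, so \eqref{eq:iota} gives $P_m(W)=P_l(\wt W)$. Hence
\begin{equation}\label{eq:global}
\sum_{\gamma\in\cR_k(\K)}\Lambda_m(\gamma,W)=\sum_{\gamma\in\cR_k(\K)}\Lambda_l(\gamma,\wt W).
\end{equation}
It remains to choose $W$.

For $v\in\Sigma$, let $\mathcal P_m$ be the set of pairs $(\Lambda_m(\cdot,W_v),\Lambda_{N-m}(\cdot,\wt W_v))$ as $W_v$ varies. Lemma~\ref{lem:exchange} gives $\mathcal P_{m+1}\subset\mathcal P_m$, and the same lemma for the contragredient gives the opposite inclusion. By \eqref{eq:weights2}, $\mathcal P_m=\mathcal P_1$ is the set of Voronoi pairs. So we may choose $W_v$ with $\Lambda_m(\cdot,W_v)=\omega_v$ and $\Lambda_l(\cdot,\wt W_v)=\Omega_v$.

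Away from $\Sigma$ we take
\[
W^\Sigma=n_m(\vec z)\,\tau\,W^\circ=\tau\,n_m\big((a_j/c_j)_j\big)\,W^\circ .
\]
In each of the disjoint pairs of coordinates $(j,j+m)$, $j\in I_m$, we use the identity
\[
\begin{pmatrix}1&a_j/c_j\\0&1\end{pmatrix}
=\begin{pmatrix}1/c_j&0\\0&c_j\end{pmatrix}
\begin{pmatrix}1&0\\ \bar a_j/c_j&1\end{pmatrix}
\begin{pmatrix}c_j&a_j\\-\bar a_j&(1-a_j\bar a_j)/c_j\end{pmatrix}.
\]
The last matrix is integral of determinant $1$, so it fixes $W^\circ$. The diagonal factors combine with $\tau$ to give $\iota(\tau')$. Applying $\iota$, we find
\[
\wt{W^\Sigma}=\tau'\Big(1-\sum_{j\in I_m}\frac{\bar a_j}{c_j}E_{j^*,j^*+l}\Big)\wt W^\circ=n_l(\vec z')\,\tau'\,\wt W^\circ .
\]
Insert $W=W^\Sigma\prod_{v\in\Sigma}W_v$ into \eqref{eq:global}. Lemma~\ref{lem:twist}, applied on both sides, gives \eqref{eq:general}.
\end{proof}

To deduce Theorem~\ref{thm:main} we must identify $\cK_m$ with classical Kloosterman sums. The next lemma removes the lower rows of $X_m$.

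\begin{lemma}\label{lem:support}
Let $r\ge k$, and suppose that $\tau_i=\tau_{i+1}$ for $r<i<\min(N,k+m)$. Let $g\in\GL(r,\A^\Sigma)$, and let $x\in X_m(\A^\Sigma)$ agree with the identity in its first $r$ rows. Then $W^\circ(gx\tau)$ equals $W^\circ(g\tau)$ if $\tau^{-1}x\tau$ is integral, and vanishes otherwise.
\end{lemma}

\begin{proof}
The first case is clear. Suppose that $W^\circ(gx\tau)\ne0$, and let $i$ be the last row in which $x$ differs from the identity. Then $gx\in\GL(i)$ and $\tau_i=\tau_{i+1}$. For $j\le k$ and integral $t$, the right invariance of $W^\circ$ under $1+tE_{j,i+1}$ gives
\[
W^\circ(gx\tau)=\psi(t\,x_{i,j}\tau_j/\tau_{i+1})\,W^\circ(gx\tau).
\]
Hence $x_{i,j}\tau_j/\tau_i$ is integral. So row $i$ of $\tau^{-1}x\tau$ is integral, and we may remove the entries $x_{i,j}$ without changing $W^\circ(gx\tau)$. The lemma follows by descending induction on $i$.
\end{proof}

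From now on $\K=\Q$, $\Sigma=\{\infty\}$, and $\Pi$ has trivial central character. We take $\psi_\infty(x)=e(x)$, so that the finite part of $\psi$ equals $e(-x)$ on $\Q$. The symbol $\delta_n$ refers again to the real absolute value. For a positive rational diagonal matrix $t$, the normalized Hecke eigenform in $\Pi$ has coefficients given by
\begin{equation}\label{eq:coeff}
W^\circ(t)=\delta_N(t)^{-1/2}A(t_{N-1}/t_N,\dots,t_1/t_2),
\end{equation}
where $A$ vanishes unless its arguments are integers. For $\wt W^\circ$ the order of the arguments is reversed. We write $(i,j)\in G$ to mean that $(i,j)$ is a position of the unipotent group $G$, and put
\[
C_m(\tau)=\delta_N(\tau)^{-1/2}\prod_{(i,j)\in X_m}\tau_j/\tau_i .
\]

\begin{lemma}\label{lem:classical}
Let $k\le m\le N-1$, $M=m-k$ and $l=N-m$. Let $a,c,\vec b,\vec Q,\beta,\mu$ be as in \eqref{eq:Kl}. Let $\nu\in\GL(l,\Q)$ be positive and diagonal, with its first $\min(k,l)$ entries equal to $1$. If $\tau=\diag(\beta,\mu,\nu)$ and $z_j=-a/c$ for all $j\in I_m$, then
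\[
\cK_m(\gamma;\vec z,\tau)=C_m(\tau)\sum_{\vec D\in\N^m}A\Big(\frac{\nu_{l-1}}{\nu_l},\dots,\frac{\nu_1}{\nu_2},D_1,\dots,D_m\Big)\Kl_{M,k}(a,\gamma,c;\vec b,\vec Q,\vec D).
\]
\end{lemma}

\begin{proof}
Here $I_m=\{1,\dots,\min(k,l)\}$, and the twist in \eqref{eq:K} reduces to $\psi(-\frac ac(\gamma ux)_{m,1})$. Replace $u$ and $x$ by $\tau u\tau^{-1}$ and $\tau x\tau^{-1}$. By the product formula, the factor in front of the integral becomes
\begin{equation}\label{eq:jacobian}
\delta_N(\gamma)^{1/2}\prod_{(i,j)\in U^\gamma}\frac{\tau_j}{\tau_i}\prod_{(i,j)\in X_m}\frac{\tau_j}{\tau_i}.
\end{equation}
By Lemma~\ref{lem:support} with $r=m$, the integration over the rows of $x$ below row $m$ may be omitted. The other entries of $x$ form an arbitrary $M\times k$ matrix $\eta$. Up to a permutation of the columns, which does not affect $W^\circ$, the argument of $W^\circ$ is now $\diag(\xi_0u',\nu)$, where
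\[
\xi_0=\begin{pmatrix}0&\gamma\beta\\ \mu&0\end{pmatrix},\qquad u'=\begin{pmatrix}1_M&\eta\\0&u\end{pmatrix}\in U^{\xi_0}.
\]
The integrand is right invariant under $U^{\xi_0}(\widehat\Z)$, so the integral is a sum over $u'\in U^{\xi_0}(\Q)/U^{\xi_0}(\Z)$. For $M\ge1$ the two characters in \eqref{eq:K} combine to
\[
e\Big(aQ_1u'_{M,M+1}+\sum_{j<k}b_ju'_{M+j,M+j+1}\Big).
\]
For $M=0$ the first term is replaced by $a\gamma_{k,1}/c$.

For each $u'$ there are a unique positive diagonal $\Delta$ and a unique $u''\in U_m(\Z)\backslash U_m(\Q)$ with $u''\Delta^{-1}\xi_0u'\in\GL(m,\Z)$. Write $\Delta$ in terms of $\vec D$ as in Section~\ref{sec:intro}. By \eqref{eq:coeff}, the value $W^\circ(\diag(\xi_0u',\nu))$ vanishes unless $\vec D$ is integral, and then it equals
\[
e\Big(\sum_{i<m}D_{m+1-i}u''_{i,i+1}\Big)\,\delta_N(\diag(\Delta,\nu))^{-1/2}\,A\Big(\frac{\nu_{l-1}}{\nu_l},\dots,\frac{\nu_1}{\nu_2},D_1,\dots,D_m\Big).
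\]
Since $u'_{i,i+1}=0$ for $i<M$, the terms with a given $\vec D$ produce the Kloosterman sum in \eqref{eq:Kl}, with $\xi=\Delta^{-1}\xi_0$. Finally, $|\det\xi|=1$, and $\diag(\xi_0,\nu)$ has the same nonzero entry in each row as $\gamma\tau$. Hence
\[
\delta_N(\diag(\Delta,\nu))\,\delta_m(\xi)=\delta_N(\gamma\tau)=\delta_N(\gamma)\,\delta_N(\tau)\prod_{(i,j)\in U^\gamma}(\tau_j/\tau_i)^2 .
\]
So the product of \eqref{eq:jacobian} and $\delta_N(\diag(\Delta,\nu))^{-1/2}$ is $C_m(\tau)\delta_m(\xi)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficients of $F$ are a finite linear combination of those of Hecke eigenforms with the same $\pi$. We may therefore assume \eqref{eq:coeff}, with $\Pi_\infty=\pi$. Since $k\le\min(m,l)$, we have $I_m=I_l=\{1,\dots,k\}$. Apply Theorem~\ref{thm:general} with
\begin{gather*}
\tau=\diag\Big(\beta,\ \mu,\ 1_k,\ \frac1{q_1},\dots,\frac1{q_1\cdots q_L}\Big),\\
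c_j=c,\qquad a_j=-ab_1\cdots b_{j-1},\qquad \bar a_j=-a'b_j\cdots b_{k-1}.
\end{gather*}
Then $z_j=-a/c$ for all $j$. By Lemma~\ref{lem:classical}, the left side of \eqref{eq:general} is $C_m(\tau)$ times the left side of \eqref{eq:main}.

Put $y=c^2B$ and $t=\diag(y1_k,1_{N-k})$. On the dual side we find $z'_j=ya'/c$ for all $j$, and $\tau'=c^{-1}t\tau''$, where $\tau''$ is obtained from $\tau$ by replacing $(\vec b,\vec Q,\vec q)$ with $(\vec b^*,\vec q,\vec Q)$. The center acts trivially, so moving $t$ to the left in \eqref{eq:K} gives
\[
\wt\cK_l(\gamma;\vec z',\tau')=C_l(t)\,\wt\cK_l(y\gamma;\vec z'/y,\tau'').
\]
Now apply Lemma~\ref{lem:classical} to the contragredient. The change from $\psi$ to $\ov\psi$ conjugates the Kloosterman sums. After the substitution $\gamma\mapsto\gamma/y$, the right side of \eqref{eq:general} becomes $C_l(t)C_l(\tau'')=C_l(\tau')$ times the double sum on the right of \eqref{eq:main}.

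It remains to compute $C_l(\tau')/C_m(\tau)$. In the present range every position of positive degree belongs to $V_m$, and the only pairs of indices of equal height are $j$ and $j+m$. Therefore
\[
C_m(\tau)^2=\prod_{(i,j)\in V_m}\frac{\tau_j}{\tau_i}\ \cdot\ \prod_{j\le k}\frac{\tau_{j+m}}{\tau_j},
\]
and similarly for $C_l(\tau')^2$. In the first product $\tau_j$ and $\tau_{j+m}$ occur with the same exponent, so it is unchanged when $\tau$ is replaced by $\iota(\tau')$. By \eqref{eq:iota} it has the same value for $(m,\tau)$ as for $(l,\tau')$. The second product equals $(\det\beta)^{-1}$ for $(m,\tau)$, and $c^{-2k}\det\beta$ for $(l,\tau')$. Thus $C_l(\tau')/C_m(\tau)=c^{-k}\det\beta$, which is the constant in \eqref{eq:main}.
\end{proof}

\begin{proof}[Comparison with \cite{MZ} for $k=1$]
We evaluate \eqref{eq:Kl} for $M\ge1$; compare \cite{Fr,St}. Put $c_i=cQ_1\cdots Q_i/(D_1\cdots D_i)$ for $i\le M$. The $c_i$ are entries of $u\xi u'$. So the sum \eqref{eq:S} is empty unless they are integers and $|\det\xi|=1$, that is,
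\[
|\gamma|=\frac{D_1^{M+1}\cdots D_M^2D_m}{c^MQ_1^M\cdots Q_M}.
\]
Let $\vec e_1,\dots,\vec e_m$ be the standard basis. Counted from the bottom, the rows of $\xi u'$ are
\[
\vec v_i=c_i\vec e_{m-i}+\frac{x_i}{c_1\cdots c_{i-1}}\vec e_m\quad(i\le M),\qquad \vec v_m=\frac{x_m}{c_1\cdots c_M}\vec e_m,\quad x_m=\sgn\gamma .
\]
The class of $u'$ is given by the rational numbers $x_i$ modulo $c_1\cdots c_i$, for $i\le M$. It contributes to \eqref{eq:S} exactly when each $\vec v_i$ is a primitive vector in the image of $\Z^m$ in $\Q^m/\langle\vec v_1,\dots,\vec v_{i-1}\rangle$. By induction on $i$, this image has the basis $\vec e_1,\dots,\vec e_{m-i},\vec e_m/(c_1\cdots c_{i-1})$, and the condition is that $x_i$ be an integer prime to $c_i$. Moreover $\vec v_{i+1}+t\vec v_i$ lies in this image exactly when $t\equiv-x_{i+1}\ov{x_i}/c_i\pmod 1$. This determines the superdiagonal of $u$, and the summand of \eqref{eq:S} is
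\[
e\Big(\frac{aD_1x_1}{c}-\sum_{i\le M}\frac{D_{i+1}x_{i+1}\ov{x_i}}{c_i}\Big).
\]
It depends only on the $x_i$ modulo $c_i$. Replacing $x_i$ by $(-1)^{i-1}x_i$ for $i\le M$, we obtain
\[
\Kl_{M,1}(a,\gamma,c;\vec Q,\vec D)=\frac{D_1^M\cdots D_M}{c^MQ_1^M\cdots Q_M}\,
\Kl_M\big(a,(-1)^M\sgn(\gamma)D_m,c;\vec Q,(D_1,\dots,D_M)\big),
\]
where $\Kl_M$ is the hyper-Kloosterman sum of \cite{MZ}. For $M=0$ this holds by definition. The same change of signs shows that $\ov{\Kl_L(-a',(-1)^Ln,\dots)}=\Kl_L(a',n,\dots)$.

The Gamma factors of \cite{MZ} are taken with respect to $\ov\psi$, so our transform is theirs followed by $y\mapsto-y$. Let $\omega_0,\Omega_0$ be a pair of weights as in \cite{MZ}, and put $T=c^MQ_1^M\cdots Q_M/(q_1^L\cdots q_L)$. For $\phi(y)=\omega_0((-1)^MTy)$ we get $\Phi(y)=T^{-1}\Omega_0((-1)^{M+1}y/T)$. With this choice, \eqref{eq:main} multiplied by $c^MQ_1^M\cdots Q_M$ is the formula of \cite[Theorem 1.1]{MZ}, with $(a,a')$ in place of their $(\bar a,a)$.
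\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that the restricted identity holds for all test functions. Here $\tau'=1$ and $\vec z'$ is integral. By Lemma~\ref{lem:support} with $r=k$, the restricted right side is
\[
\sum_{t\in\Z,\ t\ne0}\alpha(|t|)\,\Phi(t1_k),
\]
where $\alpha(t)=A(1,\dots,1,t,1,\dots,1)$ has $t$ in the $k$-th place. We use only even functions, $\phi(-g)=\phi(g)$. By \eqref{eq:transform}, the transform of $g\mapsto\phi(gh)$ is
\begin{equation}\label{eq:equiv}
g\mapsto|\det h|^{-1}\Phi(g\,\iota(h)).
\end{equation}
In particular $\Phi$ is even.

Suppose that $\phi$ vanishes on the scalar matrices. Applying the restricted identity to the dilates of $\phi$ gives $\sum_{t\ge1}\alpha(t)\Phi(ty1_k)=0$ for all $y>0$. The function $\Phi(y1_k)$ decays rapidly as $y\to\infty$. Indeed, since $\mathcal P_1=\mathcal P_{N-1}$, it equals $\Lambda_1(y1_k,\wt W)$ for some $W$, and \eqref{eq:gauge} applies. The sequence $\alpha$ has polynomial growth and $\alpha(1)\ne0$, so it has a Dirichlet inverse of polynomial growth. It follows that $\Phi$ vanishes on the scalar matrices.

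Thus the restriction $f$ of $\phi$ to the positive scalars determines the restriction $f^\vee$ of $\Phi$, and $f\mapsto f^\vee$ is linear. Fix a nonzero $f\in C_c^\infty(\R_{>0})$. Take $\phi(yg)=f(y)\phi_0(g)$ for $y>0$ and $|\det g|=1$, with $\phi_0$ even. By \eqref{eq:equiv} we have $\Phi(y\,\iota(g))=f^\vee(y)\phi_0(g)$. Let $\sigma$ have trivial central character, and choose $\phi_0$ and $W_\sigma$ with $\int\phi_0W_\sigma\ne0$. Then \eqref{eq:transform} becomes
\[
\int_0^\infty f^\vee(y)\,y^{k(1-s)}\,\frac{dy}y=\gama(s,\pi\times\sigma)\int_0^\infty f(y)\,y^{ks}\,\frac{dy}y .
\]
So $\gama(s,\pi\times\sigma)$ is the same for all such $\sigma$. As $k\ge2$, we may take $\sigma$ to be induced from the characters $|\cdot|^{ir},|\cdot|^{-ir},1,\dots,1$ with $r\in\R$. Then
\[
\gama(s,\pi\times\sigma)=\gama(s+ir,\pi\times1)\,\gama(s-ir,\pi\times1)\,\gama(s,\pi\times1)^{k-2}.
\]
Fix a real $s<\frac12$ which is not a zero or pole of $\gama(s,\pi\times1)$. By Stirling's formula the right side is unbounded as $r\to\infty$, a contradiction.
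\end{proof}

\end{document}
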